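\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{The self-similarity of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Jacobson and Sch\"onheim asks for the largest $k$ such that every $r$-uniform hypergraph with $m$ edges contains two edge-disjoint isomorphic subhypergraphs with $k$ edges each. The order of magnitude was known for $r=2$, and the exponent of $m$ for $r\le 6$. We solve the problem up to a constant factor for every $r\ge2$: the answer is $\Theta\big(m^{2/(r+1)}(\log m)^{r/(r+1)}\big)$. More generally, we determine the order of magnitude for any fixed number of edge-disjoint isomorphic subhypergraphs, a question studied by Erd\H{o}s, Pach and Pyber in 1987. We also prove a stability theorem.
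\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph. We identify it with its set of edges. For an $r$-graph $G$ and an integer $s\ge2$, let $\iota_s(G)$ be the largest $k$ such that $G$ contains $s$ pairwise edge-disjoint isomorphic subgraphs with $k$ edges each. Let $\iota_{r,s}(m)$ be the minimum of $\iota_s(G)$ over all $r$-graphs with $m$ edges. The problem of determining $\iota_{r,2}(m)$ was raised independently by Jacobson and Sch\"onheim; see \cite{EPP,GR} and \cite[Problem 1.1]{LLS}.

\subsection*{Previous results}

Erd\H{o}s, Pach and Pyber \cite{EPP} proved that
\begin{equation}\label{eq:EPP}
c_{r,s}\,m^{s/(rs-1)}\le \iota_{r,s}(m)\le C_{r,s}\,m^{s/(rs-r+1)}\,\frac{\log m}{\log\log m}.
\end{equation}
For $s=2$ the exponents are $2/(2r-1)$ and $2/(r+1)$. They agree only for graphs, and their ratio tends to $2$ as $r$ grows. Gould and R\"odl \cite{GR} proved that $\iota_{3,2}(m)\ge\lfloor\sqrt m/23\rfloor$. Horn, Koubek and R\"odl \cite{HKR} proved that $\iota_{r,2}(m)\ge m^{2/(r+1)}/(\log m)^{O(1)}$ for $r=4,5,6$. For graphs, Lee, Loh and Sudakov \cite{LLS} closed the logarithmic gap by showing that $\iota_{2,2}(m)=\Theta((m\log m)^{2/3})$, and they indicated how their proof extends to $\iota_{2,s}$.

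To our knowledge, the exponent of $\iota_{r,2}(m)$ was not known for any $r\ge7$, and the order of magnitude was not known for any $r\ge3$.

\subsection*{New results}

We determine the order of magnitude in all cases.

\begin{theorem}\label{thm:main}
For all fixed integers $r,s\ge2$,
\[
\iota_{r,s}(m)=\Theta\Big(m^{\frac{s}{rs-r+1}}\,(\log m)^{\frac{rs-r}{rs-r+1}}\Big).
\]
In particular, $\iota_{r,2}(m)=\Theta\big(m^{2/(r+1)}(\log m)^{r/(r+1)}\big)$ for every $r\ge2$.
\end{theorem}

Throughout the paper $r,s\ge2$ are fixed, logarithms are natural, and
\[
\sigma=s-1,\qquad D=r\sigma+1,\qquad \beta=\sigma/s\ge 1/2 .
\]
We use three functions of $m$:
\[
t=m^{s/D},\qquad \nu=\frac{t}{(\log m)^{1/D}},\qquad T=\nu\log m .
\]
They satisfy
\begin{equation}\label{eq:scales}
m^s=t^D=\nu^D\log m=\nu^{r\sigma}\,T,
\end{equation}
and Theorem \ref{thm:main} says that $\iota_{r,s}(m)=\Theta(T)$. The upper bound comes from a random $r$-graph on about $\nu$ vertices. Our second result shows that every $r$-graph within a constant factor of the minimum essentially lives on $\Theta(\nu)$ vertices. For graphs, a statement of this kind appears in the concluding remarks of \cite{LLS}.

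\begin{theorem}\label{thm:stab}
For all $C>0$ and $0<\varepsilon<1$ there is $M=M(r,s,C,\varepsilon)$ such that the following holds for all sufficiently large $m$. Let $G$ be an $r$-graph with $m$ edges and $\iota_s(G)\le CT$. Then some set of at most $M\nu$ vertices spans at least $(1-\varepsilon)m$ edges, and every set of at most $\nu/M$ vertices spans fewer than $\varepsilon m$ edges.
\end{theorem}

\subsection*{Method}

We pass to an $r$-partite subgraph and write an $s$-tuple of edges as an $s\times r$ array of vertices. The task is to find many arrays whose columns fit together into partial bijections.

In Section \ref{sec:exponent} we keep each possible column independently, with a probability depending only on its part. The main new step is a greedy rule that computes these $r$ probabilities from the degrees of all vertex sets in the hypergraph. One first moment calculation then gives the correct exponent for all $r$ and $s$. The rule also gives more than we need unless the hypergraph has a large subgraph with few vertices and small codegrees.

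In Section \ref{sec:log} we use these codegree bounds to gain the logarithmic factor. The idea of gaining it from Poisson-type upper tail events is due to Lee, Loh and Sudakov \cite{LLS}. Their argument uses star forests to obtain independence. In a hypergraph the links of different vertices need not be close to vertex-disjoint, and we use correlation inequalities instead. Section \ref{sec:proofs} combines the two steps.

Implicit constants depend only on $r$ and $s$ unless stated otherwise, and $m$ is always assumed to be sufficiently large. We use two external results. Both concern a random subset $R$ of a finite set whose elements are included independently.

\begin{itemize}
\item \emph{Harris's inequality} \cite{Harris}. If $\mathcal E,\mathcal E'$ are increasing events, then $\PP(\mathcal E\cap\mathcal E')\ge\PP(\mathcal E)\PP(\mathcal E')$. The inequality is reversed if one event is increasing and the other is decreasing.
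\item \emph{The van den Berg--Kesten inequality} \cite{BK}. If $\mathcal E,\mathcal E'$ are increasing events, then the probability that $R$ contains disjoint sets $S\in\mathcal E$ and $S'\in\mathcal E'$ is at most $\PP(\mathcal E)\PP(\mathcal E')$.
\end{itemize}

\section{Arrays}\label{sec:arrays}

A random partition of the vertices shows that every $r$-graph with $m$ edges has an $r$-partite subgraph with at least $r^{-r}m$ edges. We regard an $r$-partite $r$-graph as a set $G\subseteq V_1\times\dots\times V_r$, where the parts $V_i$ are disjoint. For $e=(e_1,\dots,e_r)\in G$ and $A\subseteq[r]$, write $e_A=(e_i)_{i\in A}$ and $G_A=\{e_A:e\in G\}$. Let $\deg_G(e_A)$ be the number of $f\in G$ with $f_A=e_A$. Thus $\deg_G(e_\emptyset)=|G|$ and $\deg_G(e_{[r]})=1$.

An \emph{array} is a tuple $\be=(e^1,\dots,e^s)\in G^s$. Its \emph{rows} are the edges $e^j$, and its $i$th \emph{column} is $\be_i=(e^1_i,\dots,e^s_i)\in V_i^s$. We call every element of $V_i^s$ a column. An array is \emph{proper} if its rows are distinct. At most $\binom s2|G|^{s-1}$ arrays are not proper, so at least half of all arrays are proper when $|G|\ge s^2$.

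Two columns in $V_i^s$ \emph{clash} if they are different but agree in at least one of the $s$ positions. Two arrays clash if their $i$th columns clash for some $i$. A family of arrays is \emph{consistent} if no two of its members clash.

\begin{lemma}\label{lem:arrays}
If $F\subseteq G^s$ is a consistent family of proper arrays, then $\iota_s(G)\ge s^{-s}|F|$.
\end{lemma}

\begin{proof}
Colour the edges of $G$ independently and uniformly with colours $1,\dots,s$. Let $F'$ consist of the $\be\in F$ in which $e^j$ has colour $j$ for every $j$. The arrays are proper, so some colouring gives $|F'|\ge s^{-s}|F|$. The subgraphs $H^j=\{e^j:\be\in F'\}$ are pairwise edge-disjoint.

By consistency, a column occurring in $F'$ is determined by its entry in position $j$, for any fixed $j$. Hence an array in $F'$ is determined by its $j$th row, and $|H^j|=|F'|$. For the same reason, the rule $e^1_i\mapsto e^j_i$ (for $\be\in F'$ and $i\in[r]$) is a well-defined bijection from the vertices of $H^1$ to those of $H^j$. It maps $H^1$ onto $H^j$.
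\end{proof}

The next lemma is the random permutation argument of \cite{EPP}.

\begin{lemma}\label{lem:dense}
If $G$ is an $r$-partite $r$-graph with $|G|\ge s^2$ and all parts of size at most $n$, then $\iota_s(G)\ge |G|^s/(2s^sn^{r\sigma})$.
\end{lemma}

\begin{proof}
For $i\in[r]$ and $2\le j\le s$, take independent uniform permutations $\pi_i^j$ of $V_i$. The arrays with $e_i^j=\pi_i^j(e_i^1)$ for all such $i,j$ form a consistent family. Each array belongs to this family with probability at least $n^{-r\sigma}$. Apply Lemma \ref{lem:arrays} to its proper members.
\end{proof}

\section{The exponent}\label{sec:exponent}

\subsection{Regularisation}

We start with a standard regularisation; see \cite{ANSTV} for stronger results of this kind. Put
\[
L=(2+\log_2m)^{2^r},\qquad K=2^{r+3}L .
\]

\begin{lemma}\label{lem:reg}
Let $G$ be an $r$-partite $r$-graph with $m$ edges, and let $G_0\subseteq G$ have at least $m/2$ edges. There are a nonempty $H\subseteq G_0$ and powers of two $d_A$, for $A\subseteq[r]$, such that for all $e\in H$ and $A\subseteq[r]$,
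\[
d_A/2<\deg_G(e_A)\le d_A\qquad\text{and}\qquad \deg_H(e_A)\ge d_A/K .
\]
\end{lemma}

\begin{proof}
Classify the edges of $G_0$ by the vector $(\lceil\log_2\deg_G(e_A)\rceil)_{A\subseteq[r]}$. There are at most $L$ classes, so some class $H'$ has at least $m/(2L)$ edges. This class determines numbers $d_A$ satisfying the first condition, and $|H'_A|\le 2m/d_A$.

Now delete edges from $H'$ as follows. As long as some $y\in H'_A$, for some $A$, has current degree positive but smaller than $d_A/K$, delete all edges extending $y$. Each $y$ is used at most once. So at most $2^r\cdot 2m/K=m/(4L)$ edges are deleted, and the remaining edges form the required $H$.
\end{proof}

Given $H$ and $(d_A)$ as in the lemma, define
\[
h(A)=\log(d_\emptyset/d_A),\qquad h(i\mid B)=h(B\cup\{i\})-h(B).
\]
The number $d_A$ is $\deg_G(e_A)$ rounded up to a power of two, for any $e\in H$. Hence $h$ is nondecreasing under inclusion, $h(\emptyset)=0$, and
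\begin{equation}\label{eq:htop}
\log m\le h([r])=\log d_\emptyset\le\log(2m),\qquad |H|\ge \exp(h([r]))/K .
\end{equation}
If $B\subseteq A$, then each member of $H_B$ lies in at most $d_B$ edges of $H$, and each member of $H_A$ lies in at least $d_A/K$. Therefore
\begin{equation}\label{eq:ext}
\text{each member of $H_B$ extends to at most $K\exp(h(A)-h(B))$ members of $H_A$.}
\end{equation}

\subsection{Choosing the sampling probabilities}

We will keep each column in $V_i^s$ with probability about $\exp(-x_i)$. The following lemma chooses the numbers $x_i$. Its proof resembles the greedy algorithm for the Dilworth truncation of a submodular function, but it needs only monotonicity.

\begin{lemma}\label{lem:greedy}
Let $h$ be a nondecreasing real function on the subsets of $[r]$ with $h(\emptyset)=0$. After relabelling the elements of $[r]$, there are numbers $x_1,\dots,x_r\ge0$ and $0\le\tau_1\le\dots\le\tau_r$ such that the function
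\[
g(A)=s\,h(A)-\sum_{i\in A}x_i
\]
has the following properties for every $i\in[r]$.
\begin{enumerate}[(a)]
\item $\displaystyle\min_{B\subseteq[i-1]}\big(g(B)+h(i\mid B)\big)=\tau_i$.
\item $\displaystyle\min_{B\subseteq[i-1]}g(B\cup\{i\})=\tau_i$.
\item If $B_i$ attains the minimum in (a), then $x_i\le\sigma(\tau_i-g(B_i))\le\sigma\tau_i$.
\end{enumerate}
\end{lemma}

Informally, $\exp(g(A))$ is the expected number of partial arrays on $A$ that survive the sampling. Property (a) measures how many vertices of $V_i$ are still in use after the first $i-1$ parts have been sampled. Property (b) says that sampling part $i$ reduces the number of columns in use to this same number. So each vertex should lie in about one column in use, which is what consistency requires.

\begin{proof}
We assign the labels one at a time. Suppose that the labels $1,\dots,i-1$ and the numbers $x_1,\dots,x_{i-1}$ have been chosen, so that $g$ is defined on the subsets of $[i-1]$. Among the unlabelled elements $y$, choose one that minimises
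\[
\min_{B\subseteq[i-1]}\big(g(B)+h(y\mid B)\big).
\]
Give it the label $i$, let $\tau_i$ be the minimum value, and put
\begin{equation}\label{eq:xi}
x_i=\min_{B\subseteq[i-1]}\big(g(B)+s\,h(i\mid B)\big)-\tau_i .
\end{equation}
Then (a) holds, and $x_i\ge0$ because $h(i\mid B)\ge0$. Since $g(B\cup\{i\})=g(B)+s\,h(i\mid B)-x_i$, property (b) holds too.

We have $\tau_1=h(\{1\})\ge0$. For $i<r$ and $B\subseteq[i]$ we have $g(B)+h(i+1\mid B)\ge\tau_i$. Indeed, this follows from (b) if $i\in B$, and from the choice of the element labelled $i$ otherwise. Hence $\tau_{i+1}\ge\tau_i$.

By (b) and $g(\emptyset)=0$, the function $g$ is nonnegative. Taking $B=B_i$ in \eqref{eq:xi} gives $x_i\le\sigma h(i\mid B_i)=\sigma(\tau_i-g(B_i))\le\sigma\tau_i$.
\end{proof}

Apply Lemma \ref{lem:greedy} to the function $h$ defined above, relabel the parts accordingly, and put $\gamma=g([r])$. By (b) and (c),
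\begin{equation}\label{eq:chain}
g(A)\ge\tau_1\quad\text{for all }A\ne\emptyset,\qquad\qquad x_i\le\sigma\tau_i\le\sigma\gamma\quad\text{for all }i .
\end{equation}
Consequently $s\log m\le s\,h([r])=\gamma+\sum_ix_i\le D\gamma$, that is,
\begin{equation}\label{eq:gamma}
\gamma\ge\log t .
\end{equation}

\subsection{Sampling}

\begin{lemma}\label{lem:sample}
With the notation above, $\iota_s(H)\ge \exp(\gamma)/(\log m)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\eta=(rs2^{r+1}K^s)^{-1}$. For each $i\in[r]$, keep each column in $V_i^s$ with probability $\eta\exp(-x_i)$, making all choices independently. An array in $H^s$ \emph{survives} if all its columns are kept.

Fix $\be\in H^s$ and condition on its survival. We claim that, with probability at least $1/2$, no surviving array clashes with $\be$.

By (b), for each $i$ there is a set $A_i$ with $i\in A_i\subseteq[i]$ and $g(A_i)=\tau_i$. Suppose that a surviving array $\bff$ clashes with $\be$. Then $\bff_i\ne\be_i$ and $f^j_i=e^j_i$ for some $i$ and $j$. Put
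\[
A=A_i,\qquad B=\{\ell\in A:\bff_\ell=\be_\ell\}\subseteq[i-1].
\]
For each fixed triple $(i,j,B)$, we take a union bound over the possible restrictions $(f^1_A,\dots,f^s_A)\in(H_A)^s$.

Row $j$ of this restriction agrees with row $j$ of $\be$ on $B\cup\{i\}$. Every other row agrees with the corresponding row of $\be$ on $B$. By \eqref{eq:ext}, the number of possible restrictions is at most
\[
K^s\exp\big(s(h(A)-h(B))-h(i\mid B)\big).
\]
The columns indexed by the nonempty set $A\setminus B$ are not columns of $\be$. So, for a given restriction, they are all kept with conditional probability at most $\eta\exp(-\sum_{\ell\in A\setminus B}x_\ell)$. The contribution of the triple $(i,j,B)$ is therefore at most
\[
\eta K^s\exp\big(g(A)-g(B)-h(i\mid B)\big)\le\eta K^s,
\]
where we used $g(A)=\tau_i$ and (a). There are at most $rs2^r$ triples, and the claim follows.

The proper surviving arrays that clash with no surviving array form a consistent family. By the claim and \eqref{eq:htop}, its expected size is at least
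\[
\frac{|H|^s}{2}\cdot\eta^r\exp\Big(-\sum_ix_i\Big)\cdot\frac12\ \ge\ \frac{\eta^r}{4K^s}\exp(\gamma).
\]
Now apply Lemma \ref{lem:arrays}.
\end{proof}

Lemma \ref{lem:sample} and \eqref{eq:gamma} already give $\iota_{r,s}(m)\ge t/(\log m)^{O(1)}$. So the exponent in the upper bound of \eqref{eq:EPP} is correct for all $r$ and $s$. To find the logarithmic factor, we examine when \eqref{eq:gamma} is nearly an equality.

\begin{proposition}\label{prop:structure}
There is a constant $C_0$ such that the following holds with $Q=(\log m)^{C_0}$. Let $G$ be an $r$-partite $r$-graph with $m$ edges and $\iota_s(G)\le t\log m$. Then $G$ has a subgraph $G'$ with at least $m/2$ edges and at most $Qt$ vertices, in which
\begin{equation}\label{eq:codeg}
\text{every set of $b$ vertices lies in at most $Q\,t^{\beta(r-b)}$ edges, for each $1\le b\le r$.}
\end{equation}
\end{proposition}

\begin{proof}
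Call $e\in G$ \emph{typical} if each of its vertices has degree at least $rm/(Qt)$ in $G$, and $\deg_G(e_A)\le Qt^{\beta(r-|A|)}$ for every nonempty $A\subseteq[r]$. The degrees in $G$ sum to $rm$, so the typical edges cover at most $Qt$ vertices. It suffices to show that at least half of the edges are typical.

Suppose not. Apply Lemmas \ref{lem:reg}--\ref{lem:sample} with $G_0$ the set of edges that are not typical. Write $y\approx z$ if $|y-z|=O(\log\log m)$. None of the implicit constants below depends on $C_0$.

Lemma \ref{lem:sample}, the hypothesis on $\iota_s(G)$, and \eqref{eq:gamma} give $\gamma\approx\log t$. By \eqref{eq:htop},
\[
\sum_ix_i=s\,h([r])-\gamma\approx(D-1)\log t\approx r\sigma\gamma .
\]
Since $x_i\le\sigma\tau_i\le\sigma\gamma$ for every $i$, it follows that
\[
x_i\approx\sigma\log t\quad\text{and}\quad\tau_i\approx\log t\qquad\text{for every }i.
\]
By (c), $g(B_i)\le\tau_i-x_i/\sigma\approx0$. On the other hand, every nonempty $B$ has $g(B)\ge\tau_1\approx\log t$. Thus $B_i=\emptyset$, and (a) gives $h(\{i\})=\tau_i\approx\log t$. In other words,
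\[
\log d_{\{i\}}\approx\log(m/t).
\]
Also, for nonempty $A$, \eqref{eq:chain} gives
\[
s\log d_A=s\big(h([r])-h(A)\big)=\gamma-g(A)+\sum_{i\notin A}x_i\le\sigma(r-|A|)\log t+O(\log\log m).
\]
Every $e\in H$ has $d_A/2<\deg_G(e_A)\le d_A$. So if $C_0$ is large enough, the last two displays show that every edge of $H$ is typical. This contradicts $\emptyset\ne H\subseteq G_0$.
\end{proof}

Note that $G'$ contains half of the edges of $G$, although the regularisation loses a power of $\log m$. This will let us obtain a bound that is sharp up to a constant factor.

\section{The logarithmic factor}\label{sec:log}

We need a lower bound on an upper tail probability which allows the summands to be dependent.

\begin{lemma}\label{lem:tail}
Let $R$ be a random subset of a finite set, with elements included independently. Let $X_1,\dots,X_N$ be indicators of increasing events, each of probability $q>0$. Put $W=\sum_iX_i$ and $\lambda=Nq$. For every integer $k$ with $1\le k\le N/2$,
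\[
\PP(W\ge k)\ \ge\ \frac{\lambda^2}{\EE W^2}\Big(1+\frac{2k}{\lambda}\Big)^{-2k}.
\]
\end{lemma}

\begin{proof}
Put $\mu_a=\EE[W\mathbf 1_{W\ge a}]$, so that $\mu_1=\lambda$. Let $1\le a<k$. If $W\ge a$, then $W-X_i\ge a$ for at least $N-a$ indices $i$. By Harris's inequality,
\[
\mu_{a+1}=\sum_i\PP(X_i=1,\ W-X_i\ge a)\ge q\sum_i\PP(W-X_i\ge a)\ge q(N-a)\PP(W\ge a)\ge\frac\lambda2\,\PP(W\ge a).
\]
Hence $\mu_a=\mu_{a+1}+a\,\PP(W=a)\le(1+2k/\lambda)\mu_{a+1}$. Iterating gives $\mu_k\ge\lambda(1+2k/\lambda)^{-k}$. Finally, $\mu_k^2\le\EE W^2\cdot\PP(W\ge k)$ by the Cauchy--Schwarz inequality.
\end{proof}

In the next proposition we sample columns in the first $r-1$ parts only. In the last part we then choose columns that complete unusually many arrays.

\begin{proposition}\label{prop:boost}
Fix $C_1>0$, let $m$ be sufficiently large in terms of $r,s,C_1$, and put $Q=(\log m)^{C_1}$. Let $H$ be an $r$-partite $r$-graph that satisfies \eqref{eq:codeg} and has all parts of size at most $n$. Let $u,d,k$ be positive integers such that $V_r$ contains at least $su$ vertices of degree at least $d$. Put
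\[
\delta=\frac1{8rs},\qquad p=\delta n^{-\sigma},\qquad \lambda=d^sp^{r-1},
\]
and suppose that
\[
t/Q\le u\le n\le Qt,\qquad \lambda\ge1/Q,\qquad k\le Q,\qquad (1+2k/\lambda)^{2k}\le t^{1/6}.
\]
Then $\iota_s(H)\ge\delta uk/(4s^s)$.
\end{proposition}

\begin{proof}
All $o(1)$ terms in this proof tend to zero as $m\to\infty$, uniformly for fixed $r,s,C_1$. Write $\Delta_b=Qt^{\beta(r-b)}$. We have $u=t^{1+o(1)}$ and $p=t^{-\sigma+o(1)}$. Since $s\beta=\sigma$,
\begin{equation}\label{eq:balance}
\Delta_{b+1}^s\,p^{r-1-b}=t^{o(1)}\qquad\text{for }0\le b\le r-1 .
\end{equation}
As $d\le\Delta_1$ and $\lambda\ge1/Q$, it follows that $\lambda=t^{o(1)}$.

Let $R$ contain each column in $V_1^s\cup\dots\cup V_{r-1}^s$ independently with probability $p$. In this proof, an array in $H^s$ \emph{survives} if its first $r-1$ columns belong to $R$.

\medskip\noindent\textbf{Step 1: three counts.}
Fix $\be\in H^s$ and condition on its survival. We claim that the expected number of surviving arrays $\bff\in H^s$ such that
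\begin{itemize}
\item[(E1)] $\bff_r=\be_r$ is at most $t^{o(1)}$;
\item[(E2)] $\bff_r=\be_r$ and $\bff$ clashes with $\be$ is at most $t^{-\beta+o(1)}$;
\item[(E3)] $\bff_r$ clashes with $\be_r$ and $\bff_i=\be_i$ for some $i<r$ is at most $t^{\sigma-\beta+o(1)}$.
\end{itemize}
To see this, fix the set $B=\{i<r:\bff_i=\be_i\}$, for which there are $2^{r-1}$ choices, and put $b=|B|$. Each corresponding $\bff$ survives with conditional probability $p^{r-1-b}$.

In (E1), every row of $\bff$ has $b+1$ prescribed vertices, so there are at most $\Delta_{b+1}^s$ choices for $\bff$.

In (E2), some row also agrees with $\be$ in a column outside $B\cup\{r\}$. Thus $b\le r-2$, and there are at most $rs\Delta_{b+1}^{\sigma}\Delta_{b+2}=rs\,t^{-\beta}\Delta_{b+1}^s$ choices.

In (E3), we have $b\ge1$. Every row has $b$ prescribed vertices, and some row also has its last vertex prescribed. So there are at most $s\Delta_b^\sigma\Delta_{b+1}=s\,t^{\sigma\beta}\Delta_{b+1}^s$ choices, and $\sigma\beta=\sigma-\beta$.

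All three estimates now follow from \eqref{eq:balance}.

\medskip\noindent\textbf{Step 2: rich columns.}
Choose disjoint sets $U^1,\dots,U^s\subseteq V_r$, each consisting of $u$ vertices of degree at least $d$. For each of these vertices $v$, fix a set $E_v$ of exactly $d$ edges containing $v$. Let $\mathcal U=U^1\times\dots\times U^s$. For $\bv=(v^1,\dots,v^s)\in\mathcal U$, let $F_\bv$ be the set of surviving arrays in $E_{v^1}\times\dots\times E_{v^s}$. These arrays have last column $\bv$, and they are proper because the sets $U^j$ are disjoint. Call $\bv$ \emph{rich} if $|F_\bv|\ge k$, and let $\rho_\bv$ be the probability of this event.

We have $\EE|F_\bv|=\lambda$, and (E1) gives $\EE|F_\bv|^2\le\lambda t^{o(1)}$. Since $r\ge2$, we also have $d^s=\lambda p^{-(r-1)}\ge2k$. Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:rho}
\rho_\bv\ge t^{-1/6-o(1)}\ge t^{-1/5}.
\end{equation}

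Put $\alpha=\delta u^{-\sigma}=t^{-\sigma+o(1)}$. \emph{Mark} each $\bv\in\mathcal U$ with probability $\alpha/\rho_\bv$, independently of the other marks and of $R$. This probability is at most $1$ by \eqref{eq:rho}. Call $\bv$ \emph{active} if it is both rich and marked. Each $\bv$ is active with probability exactly $\alpha$.

\medskip\noindent\textbf{Step 3: clashes in the last part.}
Fix $\bv\in\mathcal U$, and write $\bw\sim\bv$ if $\bw\in\mathcal U$ clashes with $\bv$. There are at most $su^\sigma$ such $\bw$. For each of them, let $\xi_\bw$ be the probability that some array in $F_\bv$ and some array in $F_\bw$ share one of their first $r-1$ columns. By (E3),
\[
\sum_{\bw\sim\bv}\xi_\bw\le\lambda\, t^{\sigma-\beta+o(1)}=t^{\sigma-\beta+o(1)}.
\]
Being rich is an increasing event. If $\bv$ and $\bw$ are both rich and no column is shared, then the two events are witnessed by disjoint subsets of $R$. By the van den Berg--Kesten inequality, both are rich with probability at most $\rho_\bv\rho_\bw+\xi_\bw$. So the probability that $\bv$ is active and clashes with another active column is at most
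\begin{equation}\label{eq:fail1}
\sum_{\bw\sim\bv}\frac{\alpha^2}{\rho_\bv\rho_\bw}\big(\rho_\bv\rho_\bw+\xi_\bw\big)
\le\alpha\big(s\delta+t^{2/5-\beta+o(1)}\big)\le\frac\alpha8 .
\end{equation}
Here we used \eqref{eq:rho}, $\beta\ge1/2$ and $s\delta\le1/16$.

\medskip\noindent\textbf{Step 4: clashes in the other parts.}
Call a surviving array \emph{clean} if none of its first $r-1$ columns clashes with a member of $R$. By (E2) and \eqref{eq:rho}, the probability that $F_\bv$ is not consistent is at most $\lambda t^{-\beta+o(1)}\le\rho_\bv/8$.

Now condition on $F_\bv=F$, where $F$ is any possible consistent value with $|F|\ge k$. Let $S$ be the set of all columns in the first $r-1$ parts that occur in $F$. The conditioning says that $S\subseteq R$, and that no other array in $E_{v^1}\times\dots\times E_{v^s}$ survives. Given $S\subseteq R$, the second condition is a decreasing event in the remaining columns. By Harris's inequality, each column outside $S$ belongs to $R$ with conditional probability at most $p$.

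For $\be\in F$, at most $rsn^\sigma$ columns clash with one of the first $r-1$ columns of $\be$. All of them lie outside $S$, since $F$ is consistent. So $\be$ fails to be clean with conditional probability at most $rsn^\sigma p=1/8$. By Markov's inequality, the conditional probability that fewer than half of the arrays in $F$ are clean is at most $1/4$. Hence the probability that $\bv$ is active and $F_\bv$ has fewer than $k/2$ clean arrays is at most
\begin{equation}\label{eq:fail2}
\frac{\alpha}{\rho_\bv}\Big(\frac{\rho_\bv}8+\frac{\rho_\bv}4\Big)=\frac{3\alpha}8 .
\end{equation}

\medskip\noindent\textbf{Step 5: conclusion.}
Call $\bv$ \emph{good} if it is active, it clashes with no active column, and $F_\bv$ has at least $k/2$ clean arrays. By \eqref{eq:fail1} and \eqref{eq:fail2}, each $\bv$ is good with probability at least $\alpha/2$. So in some outcome at least $u^s\alpha/2=\delta u/2$ columns are good.

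Take all clean arrays in $F_\bv$ for all good $\bv$. This is a family of at least $\delta uk/4$ proper arrays. No two of them clash in the first $r-1$ columns, because they survive and are clean. No two clash in the last column, because good columns do not clash. Lemma \ref{lem:arrays} completes the proof.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

It remains to deal with unequal vertex degrees. We use a dyadic decomposition, which plays the role of the iteration in \cite[Section 3]{LLS}.

\begin{proposition}\label{prop:levels}
There is a constant $c>0$ such that the following holds. Let $G$ be an $r$-partite $r$-graph with $m$ edges and $\iota_s(G)\le t\log m$. Then there is an integer $J\ge1$ such that
\begin{enumerate}[(i)]
\item some set of at most $2^J\nu$ vertices spans at least $m/(4J^2)$ edges of $G$, and
\item $\iota_s(G)\ge c\,2^JJ^{-3}\,T$.
\end{enumerate}
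\end{proposition}

\begin{proof}
Take $G'$ from Proposition \ref{prop:structure}, and list its vertices in nonincreasing order of their degree in $G'$. The \emph{level} of the $\ell$th vertex is the least integer $J\ge1$ with $\ell\le2^J\nu$. The level of an edge is the largest level of its vertices. Since $\sum_{J\ge1}J^{-2}<2$, there is a $J$ such that at least $m/(4J^2)$ edges of $G'$ have level $J$. This gives (i). Put $n=2^J\nu$.

If $J=1$, then Lemma \ref{lem:dense} and \eqref{eq:scales} give $\iota_s(G)=\Omega(m^s/\nu^{r\sigma})=\Omega(T)$, which is (ii).

Suppose that $J\ge2$. A vertex of level $J$ has position greater than $n/2$ in the list, so its degree in $G'$ is at most $2rm/n$. Such a vertex exists, so $n\le2t(\log m)^{C_0}$, and hence
\begin{equation}\label{eq:J}
J=O(\log\log m).
\end{equation}
After relabelling the parts, at least $m/(4rJ^2)$ edges of level $J$ have a vertex of level $J$ in $V_r$. Let $H$ consist of these edges, and discard isolated vertices. Then $H$ has at most $n$ vertices. Put
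\[
d=\Big\lceil\frac{m}{8rJ^2n}\Big\rceil,\qquad u=\Big\lfloor\frac{n}{16sr^2J^2}\Big\rfloor .
\]
The vertices of $V_r$ with degree less than $d$ in $H$ meet at most $m/(8rJ^2)$ edges of $H$. The other vertices of $V_r$ therefore meet at least $m/(8rJ^2)$ edges. Each has degree at most $2rm/n$, so there are at least $n/(16r^2J^2)\ge su$ of them.

Define $\delta,p,\lambda$ as in Proposition \ref{prop:boost}. Since $s+\sigma(r-1)=D$, \eqref{eq:scales} gives
\[
\lambda\ge\frac{\delta^{r-1}}{(8rJ^2)^s}\cdot\frac{m^s}{n^D}=\frac{\delta^{r-1}}{(8rJ^2)^s\,2^{JD}}\,\log m .
\]
So there is a constant $C_2\ge1$ such that $1+2(\log m)/\lambda\le\exp(C_2J)$. Let
\[
k=\Big\lfloor\frac{\log t}{12C_2J}\Big\rfloor .
\]
Then $k\le\log m$, and so $(1+2k/\lambda)^{2k}\le\exp(2C_2Jk)\le t^{1/6}$. By \eqref{eq:J}, we have
\[
k=\Omega((\log m)/J),\qquad u=\Omega(n/J^2),\qquad \lambda\ge(\log m)^{-O(1)},
\]
and both $u$ and $n$ are within a factor $(\log m)^{O(1)}$ of $t$. Also, $H$ inherits \eqref{eq:codeg} from $G'$. Thus Proposition \ref{prop:boost} applies with a sufficiently large constant $C_1=C_1(r,s)\ge C_0$. It gives
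\[
\iota_s(G)=\Omega(uk)=\Omega\big(2^JJ^{-3}\,\nu\log m\big),
\]
which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Lower bound.} Passing to an $r$-partite subgraph changes $m$, and hence $T$, by at most a constant factor. So let $G$ be $r$-partite with $m$ edges. If $\iota_s(G)>t\log m$, we are done, because $t\log m\ge T$. Otherwise Proposition \ref{prop:levels}(ii) gives $\iota_s(G)=\Omega(T)$, since $\inf_{J\ge1}2^JJ^{-3}>0$.

\emph{Upper bound.} We use a random construction, as in \cite{EPP,LLS}. Let $n=\lceil\nu\rceil$ and $N=\binom nr$. Since $rs>D$, we have $N\ge m$. Let $G$ be a uniformly random $r$-graph on $[n]$ with exactly $m$ edges.

If $\iota_s(G)\ge k$, then there are an $r$-graph $H$ on $[n]$ with $k$ edges and permutations $\pi_2,\dots,\pi_s$ of $[n]$ such that $H,\pi_2(H),\dots,\pi_s(H)$ are pairwise edge-disjoint subgraphs of $G$. Any $sk$ distinct $r$-sets all belong to $G$ with probability at most $(m/N)^{sk}$. Therefore
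\[
\PP(\iota_s(G)\ge k)\le\binom Nk(n!)^{\sigma}\Big(\frac mN\Big)^{sk}\le\exp(\sigma n\log n)\Big(\frac{3m^s}{kN^\sigma}\Big)^k .
\]
Both $n\log n$ and $m^s/N^\sigma$ are $O(T)$, the latter by \eqref{eq:scales}. For $k=\lceil CT\rceil$ with $C$ a large constant, the right-hand side is less than $1$. Hence $\iota_{r,s}(m)=O(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $S$ be the set of vertices of degree at least $rm/(M\nu)$, so that $|S|\le M\nu$. Suppose that more than $\varepsilon m$ edges are not contained in $S$. These edges contain an $r$-partite subgraph $G_1$ with $m_1\ge\varepsilon r^{-r}m$ edges. For some $C'=C'(r,s,C,\varepsilon)$ and all large $m$,
\[
\iota_s(G_1)\le C\,T(m)\le C'\,T(m_1)\le t(m_1)\log m_1 .
\]
Apply Proposition \ref{prop:levels} to $G_1$. By (ii), the resulting $J$ is at most some $J_0=J_0(r,s,C,\varepsilon)$. By (i), a set of at most $2^{J_0}\nu(m_1)\le2^{J_0}\nu(m)$ vertices spans at least $m_1/(4J_0^2)$ edges of $G_1$. Each of these edges has a vertex outside $S$, so
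\[
\frac{\varepsilon r^{-r}m}{4J_0^2}\le 2^{J_0}\nu\cdot\frac{rm}{M\nu}.
\]
This is false when $M$ is large enough, which proves the first assertion.

For the second, suppose that a set of at most $\nu/M$ vertices spans at least $\varepsilon m$ edges. Pass to an $r$-partite subgraph with at least $\varepsilon r^{-r}m$ of these edges. Lemma \ref{lem:dense} and \eqref{eq:scales} give $\iota_s(G)=\Omega(\varepsilon^sM^{r\sigma}T)$, which exceeds $CT$ when $M$ is large enough.
\end{proof}

\end{document}
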